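# Normal chords in wave trace expansions of Atiyah-Patodi-Singer problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Poisson relation and a trace formula for the wave group of a Dirac-type operator with a spectral boundary condition. No product structure is assumed. The classical Poisson relation is false for these problems: a wave that meets the boundary at a right angle can be emitted again, at the same instant, from any point of the boundary component. We show that this is the only nonlocal effect on singularities. The wave trace is therefore singular only at zero, at lengths of closed generalized billiard trajectories, and at sums of lengths of normal chords. At nondegenerate periods we obtain a complete expansion in half-integer powers and log-powers. For a chain of normal chords, the leading coefficient is given by the Schwartz kernel of the boundary projection off the diagonal. As an application, the first positive singularity for every smooth plane domain with positively curved boundary is its width.

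## Introduction

Consider a formally selfadjoint Dirac-type operator $D$ on a compact Riemannian manifold $X$ of dimension $n\ge2$ with boundary $X'$. Let $D_\Pi$ be its selfadjoint realization under the Atiyah-Patodi-Singer (APS) condition $\Pi(u|_{X'})=0$ of [APS75]. Grubb and Seeley [GS95] proved that

$$
\operatorname{Tr}e^{-tD_\Pi^2}\sim\sum_{-n\le k<0}a_kt^{k/2}+\sum_{k\ge0}(a_k'\log t+a_k'')t^{k/2},\qquad t\to0+ .\tag{0.1}
$$

The logarithms and the nonlocal coefficients $a_k''$ were described for the product case in [GS96], and Grubb [G03] studied how they change when the product structure is given up. They arise where the tangential frequency is small compared with the spectral parameter. For waves, this is the region of normal incidence.

The expansion (0.1) reflects only the behavior at $t=0$ of the wave trace $\operatorname{Tr}e^{-itD_\Pi}$. For local problems, the singularities at $t\neq0$ are the main link between the spectrum and the global geometry. They lie at lengths of closed geodesics or billiard trajectories (the Poisson relation) and are described by a trace formula. See [C74], [DG75] for closed manifolds and [AM77], [GM79], [PS92] for manifolds with boundary.

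To our knowledge, neither result has been available for APS problems. The Cauchy problem was studied in [DGM21] and by Bär and Gehring [BG22], who showed that supports can spread instantly along the boundary. Moreover, the classical statement cannot hold. On the unit disc, the positive APS eigenvalues are the Bessel zeros $j_{m,k}$, $m\ge0$, each counted twice. These are the Dirichlet frequencies together with an extra copy of $j_{0,k}=\pi(k-\frac14)+O(k^{-1})$. The wave trace is thus singular at $t=2$, while the shortest closed billiard trajectory has length 4.

By a *ray* we mean a generalized billiard trajectory which, on arriving normally at $q\in X'$, may leave normally from any point $p$ of the same boundary component. If $p\ne q$ we speak of a *jump*. We prove the following.

1) High-frequency solutions of the Dirac equation with the APS condition propagate along rays. Glancing is allowed, and no convexity is assumed. (Section 3.)

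2) If $\mathcal L$ is the set of periods of closed rays, then

$$
\operatorname{sing\,supp}\operatorname{Tr}e^{-itD_\Pi}\subset\{0\}\cup\pm\mathcal L .\tag{0.2}
$$

(Section 4.)

3) A nondegenerate closed ray with $k$ jumps contributes a complete expansion to the wave trace, of order $k(n-1)/2$ lower than that of an ordinary periodic orbit. Logarithms can enter only through normal reflections without a jump. If there are none of these, the leading coefficient is an explicit geometric factor times

$$
\operatorname{tr}\big(\Pi(p_1,q_k)U_k\cdots\Pi(p_2,q_1)U_1\big).
$$

Here $U_j$ is the transport along the $j$-th chord, from $p_j$ to $q_j$, and $\Pi(p,q)$ is the kernel of $\Pi$. So even the principal wave invariants are nonlocal. (Section 5.)

4) The new singularities occur in every dimension. For every plane domain with positively curved boundary, with no genericity assumption, the first positive singularity is the width. (Section 6.)

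The results also cover the operators $D_\ge^*D_\ge$ of [G03] when their principal symbol is $|\xi|^2$.

The closest analogue is diffraction by conic points [W02], [H05], [FW17], where each strictly diffractive passage likewise costs $(n-1)/2$ orders. Here the manifold is smooth, and the kernel of $\Pi$ replaces the diffraction coefficient.

Section 1 introduces the problem and its rays. Section 2 constructs the reflection operator, combining Taylor's decoupling [T75] with a version of the parameter-dependent calculus of [GS95]. Our glancing estimate follows the commutator method of [MS78], [I98], [V08]. The reduction of the trace to the boundary is modelled on [BB72] and [SZ02].

## 1. The boundary problem and its rays

Put $d=n-1$. The operator $D$ acts in a Hermitian bundle $E$, and Dirac type means that its principal symbol satisfies $c(\xi)^2=|\xi|^2$. On a collar $X'\times[0,x_0)$ we use coordinates $(y,x_n)$, where $x_n$ is the distance to $X'$, with dual variables $(\eta,\xi_n)$.

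We multiply sections by the square root of the volume ratio, so that the measure on the collar becomes a product. We also trivialize $E$ unitarily along the normals so that $\gamma=c(dx_n)$ is independent of $x_n$. Then

$$
D=\gamma D_n+L(x_n),\qquad D_n=-i\partial_{x_n}.\tag{1.1}
$$

Here $L$ is tangential and selfadjoint. Its principal symbol $l$ satisfies $l\gamma=-\gamma l$ and $l^2=r$, where $r(x_n,y,\eta)=|\eta|^2$. Let $E^\pm$ be the eigenbundles of $\gamma$ for $\pm1$. Operators commuting with $\gamma$ are called even, and those anticommuting with it odd. The usual tangential operator $A$ has principal symbol $a^0=i\gamma l|_{x_n=0}$.

**Assumption 1.1.** $\Pi$ is an orthogonal classical pseudodifferential projection on $X'$, with principal symbol $\pi^0$, such that

$$
\gamma\Pi\gamma=I-\Pi,\qquad (a^0v,v)\le0\ \text{ for }v\in\ker\pi^0 .
$$

Then $\ker\pi^0$ is complementary to the positive eigenspace of $a^0$, so the condition is well-posed. Hence the realization $D_\Pi$, with domain $\{u\in H^1:\Pi(u|_{X'})=0\}$, is selfadjoint, and its graph norm is equivalent to the $H^1$ norm ([G99], [BB12]). In particular it has $O(\lambda^n)$ eigenvalues in $[-\lambda,\lambda]$. We set

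$$
S=I-2\Pi .
$$

This is an odd unitary involution, and the boundary condition reads $Su=u$ on $X'$.

We fix a partition of $X'$ into open and closed *pieces* whose characteristic functions commute with $\Pi$. For a spectral projection of $A$, one takes the connected components.

**Example 1.2.** If $A$ is selfadjoint, odd and invertible, the APS projection $\Pi_>(A)$ satisfies the assumption.

More generally, let $D_1=\sigma(\partial_{x_n}+A+x_nP_1+P_0)$ be an elliptic operator as in [G03], with $D_1^*D_1$ of principal symbol $|\xi|^2$. Let $D_\ge$ be its realization defined by $\Pi_\ge(A)$. The assumption holds for

$$
D=\begin{pmatrix}0&D_1^*\\D_1&0\end{pmatrix},\qquad \Pi=\Pi_\ge\oplus\sigma\Pi_<\sigma^*,
$$

and $\operatorname{Tr}e^{-itD_\Pi}=2\operatorname{Tr}\cos\big(t\sqrt{D_\ge^*D_\ge}\big)-\operatorname{index}D_\ge$.

**Lemma 1.3.** *For $0<h\le1$ and $u$ in the domain of $D_\Pi$, supported in the collar,*

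$$
\|hD_nu\|^2+\|hLu\|^2\le(1+Ch)\|hDu\|^2+Ch\|u\|^2.\tag{1.2}
$$

*Proof.* Integration by parts gives

$$
2\operatorname{Re}(\gamma D_nu,Lu)=-\operatorname{Re}(i\gamma Lu,u)_{X'}+O(\|u\|_1\|u\|).
$$

By Assumption 1.1 and the sharp Gårding inequality,

$$
\operatorname{Re}(i\gamma Lu,u)_{X'}\le C\|u\|^2_{L^2(X')}\le C'\|u\|_1\|u\|.
$$

Now expand $\|Du\|^2$ and use $\|u\|_1\le C(\|Du\|+\|u\|)$. □

Let $\Sigma$ be the unit cosphere bundle of $X$, with covectors over $X'$ identified when they have the same tangential part. Its boundary points are the $(y,\eta)$ with $|\eta|\le1$. They are *glancing* if $|\eta|=1$, *transversal* if $|\eta|<1$, and *normal* if $\eta=0$. Let $\widehat\Sigma$ be the compact space obtained by collapsing the normal points over each piece to a single point.

**Definition 1.4.** A *ray* is a continuous curve in $\widehat\Sigma$ with the following properties.

(i) Over the interior it follows the unit speed geodesic flow.

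(ii) Each transversal time is isolated among the times spent at the boundary.

(iii) Near a glancing time, $(x_n,y,\eta)$ is Lipschitz and, almost everywhere,

$$
|\dot x_n|\le(1-r)^{1/2},\qquad \dot y=\tfrac12\partial_\eta r,\qquad\dot\eta=-\tfrac12\partial_yr .\tag{1.3}
$$

At a transversal point with $\eta\ne0$, continuity forces the usual reflection. At a normal point the ray arrives at some $q$ and leaves from some $p$ in the same piece. This is a *jump* if $p\ne q$, and a *normal reflection* if $p=q$. Rays without jumps are the generalized broken bicharacteristics of [L97], [V08]. As in those papers, they may glide along concave parts of $X'$.

**Lemma 1.5.** *Rays can be concatenated. The rays defined on a compact interval form a compact set under uniform convergence.*

*Proof.* The first statement is clear. The relations (1.3) also hold along geodesics in the collar, so $(x_n,y,\eta)$ is uniformly Lipschitz there between jumps. Two jumps are separated by a crossing of the collar. This gives equicontinuity.

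Near a time at which a limit curve is interior or transversal, the approximating rays are geodesics with at most one boundary encounter. Hence (i) and (ii) pass to the limit. So does (1.3), in integrated form. □

It follows that the set $\mathcal L$ of periods of closed rays is closed in $(0,\infty)$.

## 2. The parameter-dependent reflection operator

We put $h=1/\lambda$ and use the semiclassical calculus of [Z12], with symbols smooth in $h$ down to $h=0$. An $h$-ψdo is *tangential* if it acts in $y$ and depends smoothly on $x_n$. Quantizations are chosen to respect the pieces. We call $O(h^\infty)$ errors *negligible* and write $\equiv$ for equality modulo them.

Away from the zero section, $S$ is an $h$-ψdo. Indeed, its local symbol at $\eta/h$ has the expansion $\sum h^js_{-j}(y,\eta)$, and a smoothing operator composed with a cutoff to $\eta\ne0$ is negligible.

**Lemma 2.1.** *Let $0<\varepsilon<1$ and $\kappa=(1-r)^{1/2}$. There are compactly microsupported tangential $h$-ψdo's $\Theta$ (odd) and $\mathcal N$ (even), with $\|\Theta\|\le\mathrm{const}<1$ for small $h$, such that $W=I+\Theta$ satisfies*

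$$
\gamma(D-\lambda)W\equiv W(D_n-\lambda\mathcal N)\tag{2.1}
$$

*microlocally near $\{r\le1-\varepsilon\}$. Their principal symbols there are $\theta=l/(1+\kappa)$ and $\kappa\gamma$.*

*Proof.* We have $\gamma(hD-1)=hD_n-\gamma(1-hL)$. The matrix $k=\gamma(1-l)$ satisfies $k^2=\kappa^2$ and $k(1+\theta)=(1+\theta)\kappa\gamma$. This gives (2.1) to leading order.

The lower order errors can be removed successively if the map

$$
(\theta',n')\mapsto k\theta'-\kappa\theta'\gamma-(1+\theta)n',
$$

from pairs of an odd and an even matrix to all matrices, is bijective. Suppose that the image of $(\theta',n')$ is zero. For $v\in E^\pm$ we get $(k\mp\kappa)\theta'v=(1+\theta)n'v$. The two sides lie in different eigenspaces of $k$, so both vanish. Thus $n'v=0$ and $\theta'v\in E^\mp\cap(1+\theta)E^\pm=0$.

Finally, cut off the symbols inside $\{r<1\}$, where $|\theta|<1$. □

We extend $\Theta$ to all real $\lambda$ by cutting it off to zero below a large $\lambda_0$. Write a boundary value as $W(b_++b_-)$, with $b_\pm$ sections of $E^\pm$. We call $b_+$ the *departing* and $b_-$ the *arriving* data. The boundary condition is $b_++\Theta b_-=S(b_-+\Theta b_+)$. It is therefore exactly equivalent to

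$$
b_+=Rb_-,\qquad R(\lambda)=(I-S\Theta)^{-1}(S-\Theta)\big|_{E^-}.\tag{2.2}
$$

The following class is a variant of the class $S^{0,0}$ of [GS95].

**Definition 2.2.** A family $C(h)$ on $X'$ belongs to $\mathcal S$ if all $(h\partial_h)^jC$ are bounded in $\Psi^0_{1,0}$, and there are classical ψdo's $C_j$ of order $j$ such that

$$
h^{-J}\Big(C-\sum_{j<J}h^jC_j\Big)\ \text{ is bounded in }\Psi^J_{1,0}\text{ for every }J.\tag{2.3}
$$

This is an algebra containing $S$. Taylor's formula, applied to $p(y,h\xi,h)$, shows that it contains each compactly microsupported $h$-ψdo, with $C_0=p(y,0,0)$.

**Proposition 2.3.** (i) *$R\in\mathcal S$ and $R_0=S|_{E^-}$. In particular, off the diagonal the kernel of $R$ has a $C^\infty$ expansion in powers of $h$, with leading term $S(p,q)=-2\Pi(p,q)$.*

(ii) *$R$ respects the pieces. If $B$ is an $h$-ψdo microsupported in $\eta\ne0$, then $BR$ and $RB$ are $h$-ψdo's with microsupport in that of $B$.*

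*Proof.* The family $I-S\Theta$ is bounded and uniformly elliptic in $\Psi^0_{1,0}$, and its inverses are bounded on $L^2$. The parametrix construction then shows that the inverses are bounded in $\Psi^0_{1,0}$. The same follows for their $h\partial_h$-derivatives.

Since $\theta=0$ at $\eta=0$, the family $h^{-1}S\Theta$ is bounded in $\Psi^1_{1,0}$. So (i) follows from

$$
(I-S\Theta)^{-1}=\sum_{j<J}(S\Theta)^j+(S\Theta)^J(I-S\Theta)^{-1}.
$$

Away from the zero section, $I-S\Theta$ is an elliptic $h$-ψdo. Its microlocal parametrices give (ii). □

## 3. Propagation of singularities

A family $u=u_h(t)$ of $L^2$-valued Schwartz functions of $t$ is *admissible* if all its seminorms are $O(h^{-N})$ for one fixed $N$, and are $O(h^\infty)$ outside some compact $t$-interval. Negligibility of families always includes all $t$-derivatives. Put $\Lambda=h^{-1}+i\partial_t$. The equation

$$
(D-\Lambda)u=f\tag{3.1}
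$$

is the Dirac equation for $e^{-it/h}u$.

An operator family $C(\lambda)$ acts on admissible families as the Fourier multiplier $C(\Lambda)$. If all $(\lambda\partial_\lambda)^jC$ are bounded, Taylor's formula gives

$$
C(\Lambda)u\sim\sum_j\tfrac1{j!}\,\partial_\lambda^jC(1/h)\,(i\partial_t)^ju .
$$

Thus $W(\Lambda)$ and $R(\Lambda)$ are local in time modulo negligible errors, and retain the properties of Section 2.

A *cutoff* is an $h$-ψdo of order zero that is either supported in the interior or tangential. Cotangent fibers are radially compactified. We say that $u$ is negligible at $(t_0,\varrho)$ if $Bu$ is negligible for $t$ near $t_0$, for some cutoff $B$ elliptic at $\varrho$. For $\varrho\in T^*X'$ the cutoff is to be tangential, and elliptic at $(x_n,y,\eta)=(0,\varrho)$.

Let $\operatorname{WF}(u)$ be the compact set of points of $\mathbb R\times\Sigma$ at which $u$ is not negligible. For families on $X'$, the set $\operatorname{WF}\subset\mathbb R\times T^*X'$ is defined in the same way.

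In this section $u$ is admissible with values in $H^1$ and solves (3.1). Except in Lemma 3.2, it satisfies the boundary condition.

We need cutoffs that preserve this condition. Let $G$ be tangential, with scalar principal symbol $g$ and microsupport in $\eta\neq0$. Put

$$
G^\natural=\tfrac14(G+\gamma G\gamma+SGS+\gamma SGS\gamma).
$$

This $h$-ψdo has principal symbol $g$ and commutes exactly with $S$ and $\gamma$. If $G=\operatorname{Op}(g)$ in a fixed chart and frame, the symbol of $G^\natural$ is $g+hg_1+O(h^2)$. Here $g_1$ is a combination of first derivatives of $g$ with smooth matrix coefficients. By (1.1), $i[D,G^\natural]$ is tangential, with principal symbol

$$
\gamma\,\partial_{x_n}g+\{l,g\}+i[l,g_1].\tag{3.2}
$$

**Lemma 3.1.** *The family $u$ is negligible at every point outside $\mathbb R\times\Sigma$ at which $f$ is negligible.*

*Consequently, let $K$ be a compact set of points $(t,x_n,y,\eta)$ near which $f$ is tangentially negligible, and over which there is no point of $\operatorname{WF}(u)$. Then $u$ is tangentially negligible near $K$.*

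*Proof.* We have $(hD-1)u=h(i\partial_tu+f)$. In the interior the first claim is therefore elliptic regularity, applied to all $\partial_t^ku$ together.

At the boundary, take $Q=Q^\natural$ microsupported in $r>1$. By (1.2) and Gårding's inequality, $\|Qu\|\le C\|(hD-1)Qu\|+O(h^\infty)$. Moreover,

$$
(hD-1)Qu=h\big(Q(i\partial_tu+f)+[D,Q]u\big).
$$

Iteration gains a power of $h$ at each step. The second claim follows by covering the points over $K$ with finitely many cutoffs. □

**Lemma 3.2.** *Write $u|_{X'}=W(\Lambda)(b_++b_-)$. Let $(t_0,\varrho)\notin\operatorname{WF}(f)$ be a boundary point with $r<1-\varepsilon$. It belongs to $\operatorname{WF}(u)$ if and only if it belongs to $\operatorname{WF}(b_+)\cup\operatorname{WF}(b_-)$. It belongs to $\operatorname{WF}(b_-)$ if and only if the geodesic arriving there lies in $\operatorname{WF}(u)$ just before $t_0$. The same holds for $b_+$ and the departing geodesic.*

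*Proof.* By (2.1), the two components of $W(\Lambda)^{-1}u$ solve uncoupled evolution equations in $x_n$, modulo errors negligible near the point. The generators are $h$-ψdo's on $\mathbb R\times X'$ with real scalar principal symbols $\pm(\tau^2-r)^{1/2}$. Here $\tau$ is the symbol of $h\Lambda$, and admissible families are microsupported in $\tau=1$. By Egorov's theorem, the wave front sets of the components are transported along the departing and arriving geodesics, respectively. □

**Lemma 3.3.** *Let $(t_0,\varrho_0)\in\operatorname{WF}(u)\setminus\operatorname{WF}(f)$ be glancing, and let $H_0$ be the Hamilton field of $|\eta|$ on $T^*X'$. Let $0<\epsilon\le1$. For all small $\delta>0$, $\operatorname{WF}(u)$ contains a point with $t=t_0-\delta$, with $x_n\le2\epsilon\delta$, and with $(y,\eta)$ within $C\epsilon\delta$ of $\exp(-\delta H_0)\varrho_0$.*

*Proof.* In local coordinates put $z=\exp(-(t-t_0)H_0)(y,\eta)-\varrho_0$ and

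$$
\psi=\frac{t-t_0}\delta+\frac{x_n^2+|z|^2}{\epsilon^2\delta^2},\qquad K=\{\psi\le1,\ t\ge t_0-\delta\}.
$$

On $K$ we have $x_n^2+|z|^2\le2\epsilon^2\delta^2$, and

$$
|r-1|\le C\delta,\qquad \delta|d\psi|\le C/\epsilon,\qquad \delta\big(\partial_t\psi+\{r^{1/2},\psi\}\big)=1+O(\delta).\tag{3.3}
$$

For small $\delta$, $f$ is tangentially negligible near $K$. Suppose that the conclusion fails. By Lemma 3.1, $u$ is then tangentially negligible near $K\cap\{t=t_0-\delta\}$.

Let $\chi(s)=e^{-1/s}$ for $s>0$ and $\chi(s)=0$ otherwise. For $\alpha<1$ put

$$
G=\operatorname{Op}(\chi(\alpha-\psi))^\natural,\qquad Q=\operatorname{Op}(\chi'(\alpha-\psi)^{1/2})^\natural,\qquad v=Qu .
$$

By (3.2), $\partial_tG+i[D,G]$ has principal symbol $-\chi'(\alpha-\psi)\,m$, where

$$
m=\partial_t\psi+\gamma\,\partial_{x_n}\psi+\{l,\psi\}+i[l,m_1],\qquad|m_1|\le C|d\psi| .
$$

Let $e$ be the eigenprojection of $l$ for $r^{1/2}$. Then $e\gamma e=0$, $e[l,m_1]e=0$ and $e\{l,\psi\}e=\{r^{1/2},\psi\}e$. By (3.3), $\delta\,eme=(1+O(\delta))e$ and $\delta|m|\le C/\epsilon$. Since $(l-1)^2\ge1-e$, it follows that

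$$
\delta\operatorname{Re}m+C_\epsilon(l-1)^2\ge\tfrac12\quad\text{on }K,\tag{3.4}
$$

with $C_\epsilon$ independent of the small number $\delta$.

We now use norms in $L^2(\{t\ge t_0-\delta\}\times X)$. Assume that all $\partial_t^ku$ are $O(h^s)$ microlocally on $K\cap\{\psi<1\}$. This holds for $s=-N$. Since $G$ preserves the domain of $D_\Pi$, the derivative of $(Gu,u)_X$ is $((\partial_tG+i[D,G])u,u)_X$, up to negligible terms from $f$. The endpoint terms are negligible too. Integration in $t$ therefore gives

$$
\operatorname{Re}(\operatorname{Op}(m)v,v)=O(h^{2s+1}).\tag{3.5}
$$

As in Lemma 3.1, $(hD-1)v=O(h^{s+1})$. By (3.3), $\|hLv\|^2\ge(1-C\delta)\|v\|^2-O(h^{2s+1})$. Hence (1.2) gives $\|hD_nv\|^2\le C\delta\|v\|^2+O(h^{2s+1})$. By (1.1), a bound of the same form holds for $\|(hL-1)v\|^2$. Together with (3.4), (3.5) and Gårding's inequality, this yields

$$
\tfrac13\|v\|^2\le CC_\epsilon\delta\|v\|^2+O(h^{2s+1}).
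$$

For small $\delta$, chosen independently of $s$ and $\alpha$, we get $v=O(h^{s+1/2})$. The same argument applies to each $\partial_t^ku$. Since $\alpha<1$ was arbitrary, the assumption holds with $s+\frac12$ in place of $s$. By induction $(t_0,\varrho_0)\notin\operatorname{WF}(u)$, a contradiction. □

**Theorem 3.4.** *Let $Z$ and $Z_0$ be the images of $\operatorname{WF}(u)$ and $\operatorname{WF}(f)$ in $\mathbb R\times\widehat\Sigma$. Every point of $Z$ is the final point of a ray, possibly of length zero, whose graph lies in $Z$ and starts in $Z_0$.*

*Proof.* It suffices to find a short ray in $Z$ ending at any given point of $Z\setminus Z_0$. Since $Z$ is compact, a maximal backward ray in $Z$ must then start in $Z_0$.

At interior points this is the usual propagation theorem, applied to $D^2-\Lambda^2$, whose principal symbol is scalar.

At transversal points we use Lemma 3.2 and $b_+=R(\Lambda)b_-$. By Proposition 2.3(ii), a point of $\operatorname{WF}(b_+)$ with $\eta\ne0$ lies in $\operatorname{WF}(b_-)$. Likewise, if $\operatorname{WF}(b_+)$ contains a normal point, then $\operatorname{WF}(b_-)$ contains a normal point over the same piece at the same time. In either case an arriving geodesic lies in $Z$.

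At a glancing point we use the Peano argument of [MS78], [L97]. We work on a time interval so short that the curves below avoid $Z_0$ and the normal points. Fix $\epsilon$ and go backwards by two kinds of moves:

- From a nonglancing point of $Z$, follow the reflected geodesic.
- From a glancing point, take a step of duration $\delta\le\epsilon$ by Lemma 3.3, interpolating $(x_n,y,\eta)$ linearly.

These curves are uniformly Lipschitz and $Z$ is closed, so by Zorn's lemma one of them covers the whole interval. The steps stay within $O(\epsilon)$ of $Z$ and of the glancing set, and satisfy (1.3) up to $O(\epsilon)$. As in Lemma 1.5, a subsequence converges as $\epsilon\to0$ to a ray in $Z$. □

## 4. The structure of the wave trace

Fix $T>0$, and let $\varphi\in C_0^\infty(T-\delta,T+\delta)$ with $\delta$ small. We study

$$
I_\varphi(\lambda)=\int e^{i\lambda t}\varphi(t)\operatorname{Tr}e^{-itD_\Pi}\,dt=\operatorname{Tr}\hat\varphi(D_\Pi-\lambda),\qquad\lambda\to+\infty .
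$$

For a family $C(\lambda)$ whose derivatives are all $O(\langle\lambda\rangle^N)$, put

$$
\langle C\rangle_\varphi(\lambda)=\frac1{2\pi}\int\hat\varphi(s)\,C(\lambda+s)\,ds .
$$

Then $\langle e^{i\lambda\ell}\rangle_\varphi=\varphi(\ell)e^{i\lambda\ell}$ and $\langle\partial_\lambda C\rangle_\varphi=i\langle C\rangle_{t\varphi}$. Moreover,

$$
\langle C\rangle_\varphi(1/h)\,v=\big[C(\Lambda)\big(\varphi(T-\cdot)v\big)\big](T).\tag{4.1}
$$

From now on, all families are negligible for $t\le-1$, and statements about them concern only $t\le T+1$. With $\chi\in C_0^\infty$ equal to 1 on $[0,T+3]$, let

$$
\mathcal E(\lambda)=i\int_0^\infty\chi(t)e^{it(\lambda-D_\Pi)}dt .
$$

Then $u=\mathcal E(\Lambda)f$ solves (3.1) for these times, up to a negligible error, and satisfies the boundary condition. Also $\langle\mathcal E\rangle_\varphi=i\hat\varphi(D_\Pi-\lambda)$.

**Lemma 4.1.** *Let $C(\lambda)$ act over $X$ or over $X'$. Assume:*

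(a) *$C(\Lambda)$ preserves admissible families, and moves wave front sets by a closed relation that takes no point of $\Sigma$ to itself in time $T$.*

(b) *For bounded $v_h$, the family $C(\Lambda)(\varphi(T-\cdot)v_h)$ is negligible outside $\Sigma$ at time $T$.*

(c) *The singular values of $\langle C\rangle_\varphi$ satisfy $\sum s_j^{1/2}=O(\lambda^N)$ for some $N$.*

*Then $\operatorname{Tr}\langle C\rangle_\varphi\equiv0$ when $\delta$ is small enough.*

*Proof.* By (a) and compactness, $\Sigma$ is covered by finitely many open sets, none of which is taken to meet itself in a time within $\delta$ of $T$. Choose cutoffs with $\sum B_i=I$ and $B_iB_i'\equiv B_i$, such that the part of the microsupport of $B_i'$ in $\Sigma$ lies in one of these sets.

Apply (4.1) to $B_iv_h$, where the unit vectors $v_h$ nearly realize the norm of $B_i'\langle C\rangle_\varphi B_i$. By (a) and (b), this norm is negligible. By (c) and $\sum s_j\le s_1^{1/2}\sum s_j^{1/2}$, so is the trace norm. Finally, $\operatorname{Tr}\langle C\rangle_\varphi\equiv\sum_i\operatorname{Tr}B_i'\langle C\rangle_\varphi B_i$. □

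**Theorem 4.2 (Poisson relation).** *Under Assumption 1.1, the inclusion (0.2) holds.*

*Proof.* Let $0<T\notin\mathcal L$ and take $C=\mathcal E$. Condition (a) follows from Theorem 3.4 and Lemma 1.5, condition (b) from Lemma 3.1, and (c) from the eigenvalue bound. So $I_\varphi$ decreases rapidly as $\lambda\to+\infty$. The pair $-D,\Pi$ also satisfies Assumption 1.1, which gives the same for $\lambda\to-\infty$. Negative $T$ follow by complex conjugation. □

Now let $T\in\mathcal L$. Let $\Gamma\subset\Sigma$ be the preimage of the union of the closed rays of period $T$. It is compact. We assume:

$$
\begin{gathered}\Gamma\text{ has no glancing points, and each closed ray of period }T\\ \text{has a jump or at least two reflections in time }T.\end{gathered}\tag{4.2}
$$

Let $\Gamma_0\subset\{|\eta|<1\}$ be the compact set of points from which the geodesic segments of these rays depart. The billiard map and its travel time are smooth near $\Gamma_0$.

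We say that $C(\lambda)$ is *of ray type* if each point of $\operatorname{WF}(C(\Lambda)f)$ is reached by a ray from $\operatorname{WF}(f)$. It is *remote* if these rays can be taken to pass through a fixed closed set disjoint from $\Gamma$. A product of ray type operators with a remote factor is remote. So is the $\lambda$-derivative of a remote operator, since it is a commutator with $t$. Remote operators satisfy Lemma 4.1(a).

**Lemma 4.3.** *For small $\varepsilon$ there are a sum of cutoffs $B$, equal to $I$ near $\Gamma$, and families $\mathcal G,\mathcal K,\mathcal T,F$ with the following properties. They move wave front sets forward along unreflected, nonglancing geodesic arcs. For sections $f$ on $X$, and sections $b$ of $E^+$ on $X'$ microlocalized in $r\le1-2\varepsilon$, the section $u=\mathcal Gf+\mathcal Kb$ satisfies*

$$
(D-\lambda)u=Bf+\text{remote terms},\qquad u|_{X'}\equiv W(b+\mathcal Tf+Fb).\tag{4.3}
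$$

*The operators $\mathcal T$ and $F$ take values in $E^-$, microlocalized in $r\le1-3\varepsilon$. The operator $F$ is a semiclassical Fourier integral operator of order zero for the billiard map, with action equal to the travel time. Its microsupport can be taken arbitrarily close to $\Gamma_0$.*

*Proof.* This is geometrical optics for transversal rays and does not involve $\Pi$. Take $B=\zeta B_1+(1-\zeta)B_2$, where $\zeta(x_n)$ equals 1 near 0 and is supported in $x_n<x_0/3$. Here $B_1$ is tangential and microsupported in $r<1-4\varepsilon$, and $B_2$ is interior and microsupported close to $\Gamma$. Each equals $I$ near the relevant part of $\Gamma$. We take $x_0$ so small that $r$ varies by less than $\varepsilon/2$ along the geodesics in question as they cross the collar.

For the source $\zeta B_1f$ and the data $b$, solve the two evolution equations given by (2.1). The departing component has value $b$ at $x_n=0$, and the arriving component vanishes for $x_n\ge x_0/3$. Both propagate forward in time. Multiply the solution by a function of $x_n$ equal to 1 on $[0,x_0/2]$ and supported in the collar. This creates an interior error $g$, and $(I-B_2)g$ is remote.

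The remaining source $(1-\zeta)B_2f-B_2g$ is interior and close to $\Gamma$. Its geodesics leave $X$ transversally in bounded time. Extend $D$ to an operator $\widetilde D$ on a closed manifold. After a microlocal partition of the source, apply $i\int_0^\infty\chi_j(t)e^{it(\lambda-\widetilde D)}dt$, where $\chi_j$ equals 1 until these geodesics have left $X$ and vanishes shortly afterwards. On $X$ this solves the equation, and by Lemma 3.2 its departing data are negligible.

The assertion about $F$ follows by composing these Fourier integral operators. □

We put $M(\lambda)=R(\lambda)F(\lambda)$ and denote $\lambda$-derivatives by primes. Let $\Omega=W^{-1}W'$ at $x_n=0$, with blocks $\Omega_{\pm\pm}$; the first index refers to the range.

**Lemma 4.4.** *On data microlocalized in $r<1-2\varepsilon$ we have, modulo remote terms,*

$$
R\,\mathcal T\mathcal K=M'+R\Omega_{-+}(I-M)+[\Omega_{++},M]+(I-M)\Omega_{+-}F .\tag{4.4}
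$$

*Proof.* Differentiating (4.3) gives $(D-\lambda)\mathcal K'=\mathcal K$ modulo remote terms, and

$$
\mathcal K'b|_{X'}\equiv W\big(F'b+\Omega(b+Fb)\big).
$$

Hence

$$
u=\mathcal K'b-\mathcal K(\Omega_{++}+\Omega_{+-}F)b-\mathcal G\mathcal Kb
$$

has negligible departing data, and $(D-\lambda)u$ is remote.

Start at a point of the wave front set of the arriving data of $u$ and follow the geodesic backwards. It stays in $\operatorname{WF}(u)$ until it meets the wave front set of the source. It must do so at the latest on reaching the boundary, by Lemma 3.2, because $\operatorname{WF}(u)$ has no glancing points and there are no departing data. So the arriving data are remote. This says that, modulo remote terms,

$$
\mathcal T\mathcal K=F'+\Omega_{-+}+\Omega_{--}F-F\Omega_{++}-F\Omega_{+-}F .
$$

Next, $W(Rb_-+b_-)$ lies in the fixed space $\ker\Pi$ for all $\lambda$. Differentiating and using (2.2), we obtain

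$$
R'=R\Omega_{-+}R+R\Omega_{--}-\Omega_{++}R-\Omega_{+-}.
$$

These two identities and $M'=R'F+RF'$ give (4.4). □

**Theorem 4.5.** *Assume (4.2). For $K$ large and $\delta$ small,*

$$
I_\varphi(\lambda)=\sum_{\nu=1}^K\frac1\nu\big\langle\operatorname{Tr}(RF)^\nu\big\rangle_{t\varphi}(\lambda)+O(\lambda^{-\infty}).\tag{4.5}
$$

*Proof.* Choose $K$ so that $M^K$ delays by more than $T+2$. Put $b=\sum_{\nu<K}M^\nu R\,\mathcal Tf$ and $u=\mathcal Gf+\mathcal Kb$. Then

$$
R(\mathcal Tf+Fb)-b=M^KR\,\mathcal Tf .
$$

So $u$ satisfies the boundary condition after a correction in $H^1$ that is negligible for $t\le T+1$. Also $(D-\Lambda)u-f$ is remote, since $I-B$ is. By Theorem 3.4,

$$
\mathcal E-\sum_{\nu<K}\mathcal KM^\nu R\,\mathcal T=\mathcal G+\text{remote terms}.
$$

By (4.2), no unreflected arc of length $T$ closes up in $\Sigma$. The right-hand side therefore satisfies Lemma 4.1(a). The left-hand side satisfies (b) and (c), since $\mathcal K$ has its range microlocalized on $\Sigma$ and maps into every Sobolev space with polynomial bounds. Thus

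$$
iI_\varphi\equiv\sum_{\nu<K}\big\langle\operatorname{Tr}M^\nu R\,\mathcal T\mathcal K\big\rangle_\varphi .
$$

In each trace we may insert on the right a cutoff to $r<1-2\varepsilon$, equal to $I$ near $r\le1-3\varepsilon$, and then use (4.4). The cutoff can be dropped again from all terms containing $F$.

The remote terms contribute nothing, and the commutators have trace zero. The terms with $I-M$ telescope. What is left of them is $R\Omega_{-+}$, $\Omega_{+-}F$, and terms containing $M^K$. These too satisfy Lemma 4.1: the first has delay zero, the second has no fixed point with delay $T$ by (4.2), and the others delay by more than $T$.

There remains $\sum_{\nu<K}\operatorname{Tr}M^\nu M'=\sum_{\nu=1}^K\nu^{-1}\partial_\lambda\operatorname{Tr}M^\nu$, which gives (4.5). □

## 5. Trace results at nondegenerate periods

A *normal chord* $\omega$ is a billiard trajectory with transversal reflections and no jumps, which leaves $X'$ normally at a point $p$ and arrives normally at a point $q$. Let $J_\omega:T_pX'\to T_q^*X'$ be the differential of the map sending $y$ to the final tangential momentum of the corresponding trajectory from $(y,0)$. The chord is *nondegenerate* if $J_\omega$ is invertible.

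A closed ray of period $T$ without glancing points is *nondegenerate* if every normal chord of length at most $T$ contained in it is nondegenerate. If it has no jumps, we also require that 1 is not an eigenvalue of its linearized Poincaré map.

For a chord with only oblique reflections, define $U_\omega:E_p^+\to E_q^-$ as follows. Along each segment use parallel transport for the connection $\nabla$ for which $D^2-\nabla^*\nabla$ has order zero. At a reflection, send $v_{\rm in}\in\ker(c(\xi_{\rm in})-1)$ to the unique $v_{\rm out}\in\ker(c(\xi_{\rm out})-1)$ with $v_{\rm in}+v_{\rm out}\in\ker\pi^0$. These two rules are the transport equation for $D^2-\lambda^2$ and the principal part of (2.2).

At normal reflections, the singularity of the kernel of $R$ meets the stationary point. We need the following form of stationary phase.

**Lemma 5.1.** *Let $z=(z_0,\eta_1,\dots,\eta_m)\in\mathbb R^N$, with $\eta_i\in\mathbb R^d$. Let $\Phi$ be smooth and real, with $\Phi(0)=0$ and $d\Phi(0)=0$. Assume that its Hessian is nondegenerate on $\{\eta_i=0,\ i\in I\}$ for every subset $I$, including the empty one. Let $s_i(z_0,\xi,h)$ be symbols with expansions as in (2.3). If $a(z,h)$ is smooth and supported close to $z=0$, then*

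$$
\int e^{i\Phi/h}a\prod_is_i(z_0,\eta_i/h,h)\,dz\sim h^{N/2}\sum_{j\ge0}\sum_{l=0}^mc_{jl}\,h^{j/2}\log^lh,
$$

*where $c_{jl}=0$ for $j<ld$.*

*Proof.* Put $\epsilon=h^{1/2}$ and $z=\epsilon Z$, with $Z=(Z_0,H_1,\dots,H_m)$. The integral becomes

$$
\epsilon^N\int e^{i\Phi_\epsilon(Z)}a(\epsilon Z,\epsilon^2)\prod_is_i(\epsilon Z_0,H_i/\epsilon,\epsilon^2)\,dZ .
$$

The phase $\Phi_\epsilon=\epsilon^{-2}\Phi(\epsilon Z)$ is smooth down to $\epsilon=0$, with derivatives of polynomial growth in $Z$. By (2.3),

$$
s_i(z_0,H/\epsilon,\epsilon^2)=\sum_{j<J}\epsilon^{2j}s_{ij}(z_0,H/\epsilon)+O(\epsilon^J\langle H\rangle^J),
$$

where $s_{ij}$ is classical of order $j$.

For $|H|\ge1$, the homogeneous terms of the $s_{ij}$ give an expansion in nonnegative powers of $\epsilon$. It can be differentiated, and its remainders grow polynomially in $H$.

For $|H|\le2$ we regard $s_{ij}(z_0,H/\epsilon)$ as a distribution in $H$. Split it into homogeneous terms and a remainder of low order, and expand the test function at $H=0$. This gives

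$$
s_{ij}(z_0,H/\epsilon)\sim\sum_{\nu\ge0}\epsilon^{\nu-j}\operatorname{f.p.}s_{ij,j-\nu}(z_0,H)+\sum_\alpha\epsilon^{d+|\alpha|}\big(c_\alpha(z_0)+c'_\alpha(z_0)\log\epsilon\big)\partial^\alpha\delta(H).\tag{5.1}
$$

Here f.p. denotes the finite part, and $c'_\alpha$ comes from the term of degree $-d-|\alpha|$. Each remainder is estimated by finitely many derivatives of the test function.

Take a partition of unity such that, on each part, $|H_i|\le2$ for $i$ in some set $I$ and $|H_i|\ge1$ for the other $i$. Let $Z'$ consist of the variables other than the $H_i$, $i\in I$. By hypothesis, $|\nabla_{Z'}\Phi_\epsilon|\ge c|Z'|-C$ on the support. For large $|Z'|$, integration by parts in $Z'$ gains arbitrarily many powers of $|Z'|$ and does not touch the distributional variables. The expansions can therefore be multiplied and integrated term by term. Each logarithm carries at least a factor $\epsilon^d$. □

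**Theorem 5.2 (Trace formula).** *Assume (4.2). Suppose that, up to time translation, there are finitely many closed rays of period $T$, all nondegenerate. Let $\varphi=1$ near $T$, with sufficiently small support. Then $I_\varphi(\lambda)$ is, modulo $O(\lambda^{-\infty})$, a sum of contributions from these rays. A ray with $k$ jumps and $m$ normal reflections contributes*

$$
e^{i\lambda T}\lambda^{-kd/2}\sum_{j\ge0}\sum_{l=0}^mc_{jl}\,\lambda^{-j/2}\log^l\lambda\tag{5.2}
$$

*in the asymptotic sense, with $c_{jl}=0$ for $j<ld$. If $m=0$, only even $j$ occur.*

*Suppose that $m=0$ and $k\ge1$. Let the ray consist of the chords $\omega_j$ from $p_j$ to $q_j$, $1\le j\le k$, and let $T^\sharp$ be its primitive period. Then*

$$
c_{00}=(-2)^kT^\sharp\prod_{j=1}^k\frac{(2\pi)^{d/2}e^{i\pi\mu_j/4}}{|\det J_{\omega_j}|^{1/2}}\ \operatorname{tr}_{E^+_{p_1}}\big(\Pi(p_1,q_k)U_{\omega_k}\cdots\Pi(p_2,q_1)U_{\omega_1}\big).\tag{5.3}
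$$

*The Maslov index $\mu_j\in\mathbb Z$ depends only on the billiard geometry of $\omega_j$.*

*Proof.* The set $\Gamma_0$ is finite. Write $F=\sum F_\sigma$, with $F_\sigma$ microsupported close to $\sigma\in\Gamma_0$, and multiply out (4.5). By Lemma 4.1, only the words that follow a closed ray of period $T$ contribute. A ray with $\nu$ segments gives $\nu T^\sharp/T$ cyclically permuted words. Its contribution is thus

$$
\frac{T^\sharp}T\big\langle\operatorname{Tr}(RF_{\sigma_\nu}\cdots RF_{\sigma_1})\big\rangle_{t\varphi}.\tag{5.4}
$$

At oblique reflections $R$ is an $h$-ψdo, and we absorb it into the adjacent factors. If $k=m=0$, we have the trace of a Fourier integral operator with a nondegenerate fixed point, and ordinary stationary phase applies.

Otherwise there remain $k+m$ Fourier integral operators $F_\omega$, separated by factors $R$. Each has a kernel

$$
(2\pi h)^{-(d+N_\omega)/2}\int_{\mathbb R^{N_\omega}}e^{i\Phi_\omega(y',y,\vartheta)/h}a_\omega\,d\vartheta .
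$$

At a jump, $R$ contributes a smooth kernel with an expansion in $h$, by Proposition 2.3. At a normal reflection it contributes

$$
(2\pi h)^{-d}\int e^{i(y-y')\cdot\eta/h}s(y,\eta/h,h)\,d\eta,
$$

with $s$ as in Lemma 5.1. A cutoff to small $\eta$ can be inserted, because of the microsupports of the adjacent factors.

The total phase has a critical point at the ray, with value $T$. Setting $\eta_i=0$ disconnects the two sides of the $i$-th normal reflection, exactly as a jump does. If at least one junction is disconnected, the restricted phase is a sum of phases of chords with free endpoints. The null space of the Hessian for such a chord consists of the variations with $\delta\eta=0$ at both ends, and so equals $\ker J=0$. If no junction is disconnected, the null space is the fixed space of the linearized Poincaré map, which is also zero.

Thus Lemma 5.1 applies. Each $F_\omega$ has $2d+N_\omega$ variables and gives a factor $h^{d/2}$. Each normal reflection gives $h^{-d/2}$. The total is $h^{kd/2}$. The operation $\langle\cdot\rangle_{t\varphi}$ preserves the form of the expansion and multiplies its first coefficient by $T$. This proves (5.2).

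If $m=0$, ordinary stationary phase applies and gives only even $j$. By the transport rules above, the principal symbol of $F_\omega$ is $U_\omega$ times the canonical half-density and a Maslov factor. For fixed smooth sections $f,g$ this means

$$
(F_\omega f,g)=e^{i\lambda\ell_\omega}(2\pi h)^{d/2}\Big(e^{i\pi\mu/4}|\det J_\omega|^{-1/2}\big(U_\omega f(p),g(q)\big)+O(h)\Big),
$$

where $\ell_\omega$ is the length of $\omega$. Apply this in the endpoint variables of each chord, and use $R(p,q)=-2\Pi(p,q)+O(h)$. Then (5.4) gives (5.3). □

**Remark 5.3.** The logarithms in (5.1) arise in the same way as those in (0.1), from sphere integrals of homogeneous symbol terms. Thus (5.2) is the counterpart of (0.1) at positive times. We do not claim that the log-coefficients are always nonzero. We also give no expansion at periods of glancing rays, where only Theorem 4.2 applies.

## 6. Trace results in the Euclidean case

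Let $X\subset\mathbb R^n$ and let $D$ be the constant coefficient Dirac operator. At the boundary, in the constant trivialization, $D=-i\gamma(\partial_{x_n}+A-\frac12\sum\kappa_j)$. Here the $\kappa_j$ are the principal curvatures and $A$ is the intrinsic Dirac operator. We take $\Pi=\Pi_>(A)$; in the cases where this is used below, $A$ is invertible.

A straight normal chord is called a *double normal*. For these, $U_\omega=I$. Near a double normal the billiard map has the generating function $|y-y'|$, and $F$ has the kernel

$$
(\lambda/2\pi i)^{d/2}e^{i\lambda|y-y'|}a(y',y,\lambda).\tag{6.1}
$$

The amplitude is classical of order zero. At the double normals in $\Gamma$, its leading term is the Fresnel amplitude $|y-y'|^{-d/2}I$. In particular $\mu=d-2\iota$ for a nondegenerate double normal, where $\iota$ is the Morse index of $|y-y'|$ on $X'\times X'$.

**Lemma 6.1.** *Let $X$ be convex with positive principal curvatures, and let $w$ be its minimal width. Then $\min\mathcal L=w$. The closed rays of period $w$ are the double normals of length $w$, traversed once and closed by a jump. Closed rays without jumps have period greater than $\sqrt2\,w$.*

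*Proof.* Put $\beta=1-r(0,y,\eta)$. Near the glancing set we have $\partial_{x_n}r>0$, so $\beta\ge cx_n$ on $\Sigma$. By (1.3), $|\dot\beta|\le Cx_n\le C'\beta$. Hence a ray with a glancing point is a geodesic of $X'$. All other rays are polygonal between their jumps.

Let $H$ be the support function of $X$. Consider a normal chord with vertices $z_0,\dots,z_\nu$ and unit directions $e_1,\dots,e_\nu$, and put $e_0=e_{\nu+1}=0$. Then $e_j-e_{j+1}$ is an outward normal at $z_j$. By summation by parts and subadditivity, the length of the chord is

$$
\sum_{j=0}^\nu H(e_j-e_{j+1})\ge H(-e_1)+H(e_1)\ge w .
$$

Equality in the first inequality forces $z_1,\dots,z_\nu$ to equal the support point of $e_1$, so that $\nu=1$. Conversely, a direction of minimal width gives a double normal of length $w$.

For a closed polygon, the same sum is cyclic and is at least $H(e_i-e_j)+H(e_j-e_i)\ge|e_i-e_j|\,w$ for all $i,j$. Since the polygon closes, some pair has $e_i\cdot e_j<0$. For a closed geodesic of $X'$, replace the sum by $\int H(-\dot e)\,dt$. □

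**Example 6.2.** For the unit ball, the positive and negative eigenfunctions of $A$ are the boundary values of the homogeneous solutions inside and outside the ball, respectively. So $\Pi$ is the Cauchy projection, and off the diagonal

$$
\Pi(p,q)=\frac{c(p-q)\gamma_q}{|S^{n-1}|\,|p-q|^n}.
$$

At antipodal points this is a positive multiple of $I$.

Now take an ellipsoid close to the ball, with a unique shortest axis. That axis is nondegenerate, and the kernel $\Pi(p,q)$ depends continuously on the ellipsoid. The two orientations of the axis have the same $\mu$ and $|\det J|$, and their traces in (5.3) are close to a positive number. So the wave trace is singular at $w$. By Lemma 6.1, *the classical Poisson relation fails in every dimension $n\ge2$.*

For a simply connected plane domain the kernel is explicit. Take $D=\sigma_1D_1+\sigma_2D_2$, with the Pauli matrices. Let $s$ be counterclockwise arc length and $\vartheta(s)$ the tangent angle. Then

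$$
A=\sigma_3D_s+\tfrac12\kappa=e^{-i\sigma_3\vartheta/2}\,\sigma_3D_s\,e^{i\sigma_3\vartheta/2}.
$$

In the first component, the positive eigenfunctions are $e^{-i\vartheta/2}e^{2\pi i(j+1/2)s/|X'|}$, $j\ge0$. Summation gives

$$
\Pi_{11}(s,s')=\frac{i\,e^{-i(\vartheta(s)-\vartheta(s'))/2}}{2|X'|\sin(\pi(s-s')/|X'|)},\qquad\Pi_{22}=\overline{\Pi_{11}} .
$$

Along either boundary arc cut off by a double normal, $\vartheta$ increases by $\pi$. If the arc has length $s$, then at the endpoints

$$
\Pi(p,q)=\frac{I}{2|X'|\sin(\pi s/|X'|)}.\tag{6.2}
$$

For a double normal of length $\ell$ one has $|J|=|\kappa_p+\kappa_q-\ell\kappa_p\kappa_q|$. Theorem 5.2 therefore gives:

**Corollary 6.3.** *Let $X$ be a simply connected plane domain with a nondegenerate double normal of length $\ell$ and Morse index $\iota$. If its two orientations give the only closed rays of period $\ell$, then*

$$
I_\varphi(\lambda)=-\frac{2\ell\,(2\pi/\lambda)^{1/2}\,e^{i\lambda\ell+i\pi(1-2\iota)/4}}{|X'|\,\sin(\pi s/|X'|)\,|\kappa_p+\kappa_q-\ell\kappa_p\kappa_q|^{1/2}}+O(\lambda^{-3/2}).
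$$

*In particular, the wave trace is singular at $\ell$.*

The coefficient involves the distance between the endpoints measured along the boundary. It is not determined by the germ of $X$ along the chord.

For the shortest chord in a convex domain, nondegeneracy is not needed. The last step below uses an idea of Soga [So81] on degenerate oscillatory integrals.

**Theorem 6.4.** *Let $X$ be a smooth convex plane domain with positive curvature. The least positive point of $\operatorname{sing\,supp}\operatorname{Tr}e^{-itD_\Pi}$ is the width $w$ of $X$.*

*Proof.* By Theorem 4.2 and Lemma 6.1, there is no singularity in $(0,w)$. At $T=w$ condition (4.2) holds, and only $\nu=1$ contributes to (4.5).

Parametrize oriented chords by their direction $\theta$ and their offset. For fixed $\theta$, the length has a nondegenerate maximum $\ell(\theta)$ in the offset. The function $\ell$ is the radial function of the difference body $X-X$. Its minimum is $w$, attained exactly at the double normals of length $w$.

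Take $\varphi\ge0$, equal to 1 near $w$. By (6.1), Proposition 2.3 and stationary phase in the offset,

$$
I_\varphi(\lambda)=i\int e^{i\lambda\ell(\theta)}\varphi(\ell(\theta))\,b(\theta)\,d\theta+O(\lambda^{-1}).
$$

Here $b$ is continuous, and by (6.2) it is positive where $\ell=w$. If the support of $\varphi$ is small, then $|\arg b|\le\pi/16$ on the support of the integrand. For $\epsilon>0$,

$$
-i\int_1^\infty\lambda^{-1/4}e^{-\epsilon\lambda-i\lambda w}I_\varphi(\lambda)\,d\lambda=\Gamma(\tfrac34)\int\frac{\varphi(\ell)\,b\,d\theta}{(\epsilon-i(\ell-w))^{3/4}}+O(1).
$$

The argument of the last integrand is at most $7\pi/16$ in absolute value. Near a minimum point $\theta_0$ we have $\ell-w\le C(\theta-\theta_0)^2$. So the real part of the integral is at least

$$
c\int_{|\theta-\theta_0|<c}\big(\epsilon+(\theta-\theta_0)^2\big)^{-3/4}d\theta,
$$

which tends to infinity as $\epsilon\to0$. Thus $I_\varphi$ is not rapidly decreasing, however small the support of $\varphi$. □

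**Corollary 6.5.** *Among smooth convex plane domains with positive curvature, the APS spectrum determines the width. It also determines whether the domain has constant width.*

*Proof.* The first statement is Theorem 6.4. By [DGK99], the coefficient of $t^{-1/2}$ in (0.1) is $-(1-2/\pi)|X'|/(4\sqrt\pi)$, so the perimeter is determined too. By Cauchy's formula, $|X'|\ge\pi w$, with equality exactly for constant width. □
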